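# Heavy baryons and electromagnetic decays at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decays $S^*\to T\gamma$ and $S\to T\gamma$ of the ground state baryons with one heavy quark are calculated at two loops in three-flavor Heavy Hadron Chiral Perturbation Theory. No expansion is made in the photon energy or in the $S$–$T$ mass difference. The M1 amplitudes are obtained in the heavy quark limit through $\mathcal O(1/\Lambda_\chi^4)$, one order beyond the existing calculations. The E2 amplitudes are obtained at $\mathcal O(1/m_Q)$, through two chiral orders beyond the leading one. The two-loop terms reduce to single integrals of elementary functions and involve only the axial couplings $g_2$ and $g_3$. For degenerate baryons the M1 integral is given in closed form. The E2 amplitudes of $\Xi_c^{*0}\to\Xi_c^0\gamma$ and $\Xi_b^{*-}\to\Xi_b^-\gamma$ need no counterterm of their own even at two loops.

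## 1. Introduction

Heavy Hadron Chiral Perturbation Theory (HHCPT) describes the soft interactions of heavy hadrons with light mesons and photons [1,2]. The lightest baryons with one heavy quark form an antitriplet $T$, with light spin $s_l=0$, and two sextets $S$ and $S^*$, with $s_l=1$. I call $\Delta$ the sextet–antitriplet splitting and $\delta=M_{S^*}-M_S$ the hyperfine splitting. There are three $S^{(*)}\to T\gamma$ channels, which I label by their charmed members:

$$\Sigma:\ \Sigma_c^{(*)+}\to\Lambda_c^+\gamma,\qquad \Xi^+:\ \Xi_c^{\prime(*)+}\to\Xi_c^+\gamma,\qquad \Xi^0:\ \Xi_c^{\prime(*)0}\to\Xi_c^0\gamma .$$

The last one is forbidden by U-spin.

The M1 amplitudes start at $\mathcal O(1/\Lambda_\chi)$ [2]. At $\mathcal O(1/\Lambda_\chi^2)$ the forbidden channel is a finite loop [3]. Bañuls, Pich and Scimemi calculated all channels at this order and derived relations among them [4,5]. Ref. [6] included the full dependence on the photon energy, and Wang, Meng and Zhu reached $\mathcal O(1/\Lambda_\chi^3)$ [7]. The leading E2 amplitude is due to Savage [8]. Refs. [4,5] added to it a local term and one spin-violating axial coupling, $g'$. All of these calculations stop at one loop, and I know of no two-loop result for these decays.

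Here I calculate the next order. Eqs. (11) and (12) give the complete amplitudes. Their two-loop parts are made explicit in eqs. (15) and (18) and in tables 1 and 2.

The method combines two old tools. One is Schwinger's propagator in a plane wave [9]. The other is the sum over intermediate states of the static source theory [10], which Miyazawa applied to the nucleon magnetic moment [11]. A related calculation is Kaiser's, of the two-loop spectral functions of the nucleon form factors [12].

I assume isospin symmetry, and I do not include recoil corrections to the M1 amplitudes. Unknown local couplings enter these amplitudes from $\mathcal O(1/\Lambda_\chi^3)$ on, even in the forbidden channel [7]. The result therefore determines their non-analytic dependence on the quark masses, but it does not give new absolute widths.

## 2. HHCPT formalism

Put the baryon at rest at the origin. Label the light states by two spins and two flavors, symmetrically under exchange. This is a notation and involves no quark model. Define $\vec J=(\vec\sigma_1+\vec\sigma_2)/2$ and $\vec K=(\vec\sigma_1-\vec\sigma_2)/2$, so that

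$$\langle0|K^i|j\rangle=\delta_{ij},\qquad \langle i|J^j|k\rangle=i\epsilon_{ijk}.$$

The lowest-order baryon Lagrangian is

$$\mathcal L=\Psi^\dagger\big(iD_0-H-X^{i\alpha}u_i^\alpha\big)\Psi,\qquad u_\mu^\alpha=D_\mu\phi_\alpha/f+\mathcal O(\phi^3),$$

$$H=\Delta P_S+\tfrac23\delta\,\vec S_Q\cdot\vec J,\qquad X^{i\alpha}=aJ^i(t_1+t_2)^\alpha+bK^i(t_1-t_2)^\alpha. \tag{1}$$

Here $f\simeq93$ MeV, $P_S$ projects on the sextets, and $\vec S_Q$ is the heavy quark spin. The $t^\alpha$ are the generators $\lambda/2$ in the charge basis. The field $\phi_\alpha$ annihilates a meson of charge $q_\alpha$ and mass $m_\alpha$, and $X^{i\bar\alpha}=X^{i\alpha\dagger}$. In the notation of ref. [4], $a=g_2/2$ and $b=g_3/\sqrt2$.

The amplitudes are defined by

$$H_\gamma=-eA^kB^k+eA^{ij}\partial_iE_j,\qquad A^k=A_{M1}K^k,\qquad A^{ij}=4A_{E2}\,S_Q^{(i}K^{j)}, \tag{2}$$

where $(ij)$ denotes the symmetric traceless part. For $S^*\to T\gamma$ the two helicity amplitudes are proportional to $A_{M1}+E_\gamma A_{E2}$ and $(A_{M1}-3E_\gamma A_{E2})/\sqrt3$. For static baryons this gives the normalization of ref. [4],

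$$\Gamma=\tfrac43\alpha_{em}E_\gamma^3\big(|A_{M1}|^2+3E_\gamma^2|A_{E2}|^2\big).$$

I count $m_\alpha\sim\Delta\sim E_\gamma\sim p$. Consider a graph with $\ell$ loops, baryon vertices of chiral dimensions $d_B$, and meson vertices of dimensions $d_M$. It contributes to $A_{M1}$ at $\mathcal O(1/\Lambda_\chi^n)$, with

$$n=2\ell+\sum(d_B-1)+\sum(d_M-2).$$

Spin-violating couplings carry a factor $\delta/\Lambda_\chi$. The first three orders of $A_{E2}$ are then $\delta/(p\Lambda_\chi^2)$, $\delta/\Lambda_\chi^3$ and $\delta p/\Lambda_\chi^4$.

Divergent integrals are written as finite parts, $\mathrm{fp}\!\int$. One cuts the integral at $\omega=\Lambda$, expands in $\Lambda^n\ln^r(2\Lambda/\mu)$, and keeps the term with $n=r=0$. With $k=\sqrt{\omega^2-m^2}$,

$$\begin{aligned}
L(x)&=\mathrm{fp}\!\int_m^\infty\!\frac{k\,d\omega}{\omega+x}=x\ln\frac m\mu-\sqrt{m^2-x^2}\,\arccos\frac xm,\\
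N&=\mathrm{fp}\!\int_m^\infty\! k\,d\omega=\frac{m^2}{2}\Big(\ln\frac m\mu-\frac12\Big),\\
P(x)&=\mathrm{fp}\!\int_m^\infty\!\frac{k^3d\omega}{\omega+x}=(x^2-m^2)L(x)-xN .
\end{aligned}\tag{3}$$

Let $I$ and $F$ be the initial and final baryons, and set $M_s=sM_I+(1-s)M_F$. I also need

$$\bar L(M)=\int_0^1\!ds\,L(M-M_s),\qquad \tilde L(M)=\int_0^1\!ds\,s(1-s)\,L'(M-M_s). \tag{4}$$

Both are elementary. For instance, a primitive of $L$ is $xL/2-x^2/4+(m^2/4)\arccos^2(x/m)$.

## 3. The amplitudes at two loops

### 3.1 The meson propagator

Treat the photon as a background field with $\partial^\mu F_{\mu\nu}=0$ and $\mathcal A_0=0$. At first order in $e$, the propagator of a meson of charge $q$ is the free one times a straight Wilson line [9]:

$$G(x,y)=W\,G_0(x-y),\qquad W=1-iqe\int_y^x\mathcal A\cdot dz .$$

To verify this, go to the gauge $(x-y)\cdot\mathcal A(x)=0$. There $W=1$ and $\mathcal A_\mu=\int_0^1ds\,s\,(x-y)^\nu F_{\nu\mu}(z_s)$, with $z_s=y+s(x-y)$. Both $\partial\cdot\mathcal A$ and $\mathcal A\cdot\partial G_0$ vanish, so $G_0$ solves the field equation.

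Now use $D^x_\mu W=-iqe\int_0^1 ds\,s\,(x-y)^\nu F_{\mu\nu}(z_s)$, and put both ends on the baryon line, with $\tau=x^0-y^0$. There $W=1$ and $\nabla G_0=0$. Three facts follow.

(i) $G$ and its time derivatives do not depend on the field.

(ii) $D_iG$ is of order $e$, and it vanishes at $\tau=0$.

(iii) The field-dependent part of $D_i^xD_j^{y*}G$ is

$$iqe\,G_0(\tau)\!\int_0^1\!\!ds\,\big[sF_{ij}-s(1-s)\tau\,\partial_jF_{i0}\big]
=iqe\,G_0(\tau)\!\int_0^1\!\!ds\,\Big[-\tfrac12\epsilon_{ijk}B^k+s(1-s)\tau\,\partial_{(i}E_{j)}\Big]. \tag{5}$$

The fields are evaluated at $z_s$. The last step uses $\partial_jF_{i0}-\partial_iF_{j0}=\partial_0F_{ij}$ and an integration by parts in $s$.

### 3.2 The graphs that contribute

At $n=4$, two-loop graphs contain only lowest-order vertices. I first treat the nonlinear vertices, in dimensional regularization.

* **Vertices from the connection in $D_0$.** They have no spatial derivatives. By (i), graphs made only of them are field independent. A two-meson vertex of this kind may also be joined to two axial vertices, but by (ii) that graph is of order $e^2$. If the vertex is closed on itself it vanishes.
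* **The three-meson axial vertex and the four-meson vertex.** At two loops they enter only with a tadpole. The tadpole $\langle\phi D_\mu\phi\rangle$ vanishes, and $\langle D_\mu\phi D^\mu\phi\rangle$ only shifts the meson masses. The tadpole $\langle\phi\phi\rangle$ shifts the masses and rescales $u_\mu^\alpha$. The meson kinetic term is $f^2u_\mu u^\mu/2$, so wave function renormalization cancels this rescaling.

What remains is the theory with the linear coupling $X^{i\alpha}D_i\phi_\alpha/f$ and physical meson masses.

One-loop graphs contain a single meson line, together with higher-order vertices. Time derivatives in one-meson and one-photon vertices can be removed with the baryon equation of motion. By parity a single meson couples in odd partial waves, and $s_l\le1$ excludes the F wave. Vertices with a photon and one undifferentiated meson drop out by (ii). The mesonic $L_9$ term is proportional to $\partial^\mu F_{\mu\nu}=0$. The remaining vertices are:

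* corrections to $H$, to $X$ and to the meson masses;
* the photon vertices without mesons, of which $A_0^k$ and $A_0^{ij}$ denote the parts independent of the quark masses;
* two-meson vertices closed into a tadpole, which by (i) and (5) give an M1 term $\sum_\alpha q_\alpha N_\alpha\kappa^k_\alpha$, with constant matrices $\kappa^k_\alpha$;
* the dimension-three vertex $-eB^kY^{kl\beta}u_l^\beta$, with $Y$ the most general $SU(3)$-invariant coupling.

The last of these gives

$$A_Y^k=-\frac1{12\pi^2f^2}\sum_\beta\Big[Y^{kl\beta}P_\beta(H-M_I)X^{l\bar\beta}+X^{l\beta}P_\beta(H-M_F)Y^{kl\bar\beta}\Big].\tag{6}$$

Any baryon operator $O$ receives a one-loop correction from second-order perturbation theory. Abbreviate $X=X^{l\beta}$, $\bar X=X^{l\bar\beta}$ and $R_I=(\omega+H-M_I)^{-1}$. Then

$$\begin{aligned}
\mathcal D[O]_{FI}=\sum_\beta\mathrm{fp}\!\int\!\frac{k_\beta^3\,d\omega}{12\pi^2f^2}\Big\{&[XR_FOR_I\bar X]_{FI}-\tfrac12O_{FI}\big([XR_F^2\bar X]_{FF}+[XR_I^2\bar X]_{II}\big)\\
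&-\sum_{n\ne I}\frac{O_{Fn}[XR_I\bar X]_{nI}}{M_I-M_n}-\sum_{n\ne F}\frac{[XR_F\bar X]_{Fn}O_{nI}}{M_F-M_n}\Big\}.
\end{aligned}\tag{7}$$

The second line describes $\Xi_Q$–$\Xi_Q'$ mixing and is $\mathcal O(1/m_Q)$. The physical axial couplings are $\hat X=X+\delta X+\mathcal D[X]$, where $\delta X$ collects the local corrections.

### 3.3 The sum over intermediate states

The line that carries the photon joins two $X$ vertices. The rest of the graph belongs to the correlation function of these two operators. Assume for the moment that all the baryons are stable, and insert exact eigenstates $|\mathcal N\rangle$ between the two operators.

If time is measured from the point $z_s$, the baryon line gives a factor $e^{-i\tau(M_{\mathcal N}-M_s)}$. Using $G_0(\tau)=\int d\omega\,k\,e^{-i\omega\tau}/4\pi^2$ and integrating eq. (5) over $\tau>0$, one finds

$$H_\gamma=\frac{e}{4\pi^2f^2}\sum_{\alpha,\mathcal N}q_\alpha\langle F|X^{i\alpha}|\mathcal N\rangle\langle\mathcal N|X^{j\bar\alpha}|I\rangle\int_0^1\!\!ds\!\int\! k_\alpha d\omega\left[\frac{\frac i2\epsilon_{ijk}B^k}{\omega+x}-\frac{s(1-s)\partial_{(i}E_{j)}}{(\omega+x)^2}\right],\tag{8}$$

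with $x=M_{\mathcal N}-M_s$.

At two loops two kinds of states contribute. One is a single baryon $n$, with its physical mass and couplings. The other is a baryon $n$ plus a meson $\beta$ of energy $\omega$. For the latter, first-order perturbation theory gives the P-wave scattering amplitudes

$$\begin{aligned}
\mathcal T^{jl}_{nI}&=\big[X^{l\bar\beta}(\omega+M_n-H)^{-1}X^{j\bar\alpha}-X^{j\bar\alpha}R_IX^{l\bar\beta}\big]_{nI},\\
\bar{\mathcal T}^{il}_{Fn}&=\big[X^{i\alpha}(\omega+M_n-H)^{-1}X^{l\beta}-X^{l\beta}R_FX^{i\alpha}\big]_{Fn}.
\end{aligned}\tag{9}$$

The angular integral over the meson momentum gives the weight $k_\beta^3d\omega/12\pi^2f^2$. For $h=\bar L$ or $\tilde L$, the sum in eq. (8) therefore becomes

$$Z^{ij}[h]=\sum_{\alpha,n}q_\alpha\Big\{\hat X^{i\alpha}_{Fn}\hat X^{j\bar\alpha}_{nI}\,h_\alpha(M_n)+\sum_\beta\mathrm{fp}\!\int_{m_\beta}^\infty\!\frac{k_\beta^3\,d\omega}{12\pi^2f^2}\,\bar{\mathcal T}^{il}_{Fn}\mathcal T^{jl}_{nI}\,h_\alpha(\omega+M_n)\Big\}.\tag{10}$$

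I call the first term the pole term and the second the two-loop term. The complete amplitudes are

$$A^k=A^k_{\rm loc}+\mathcal D[A_0^k]+\sum_\alpha q_\alpha N_\alpha\kappa_\alpha^k+A_Y^k-\frac{i\,\epsilon_{ijk}}{8\pi^2f^2}Z^{ij}[\bar L],\tag{11}$$

$$A^{ij}=A^{ij}_{\rm loc}+\mathcal D[A_0^{ij}]+\frac1{4\pi^2f^2}Z^{(ij)}[\tilde L].\tag{12}$$

Here $A_{\rm loc}$ is the full tree-level vertex. Section 4.2 shows that no further term enters eq. (12) for $S^*\to T\gamma$.

Physically $\Delta>m_\pi$ and the sextet baryons can decay strongly. Every time-ordered denominator containing mesons has the form $\sum\omega+c\Delta$, with $|c|\le1$, and it can vanish only for $c<0$. The physical amplitude, defined at the pole of the decaying baryon, is therefore obtained by the continuation $\Delta\to\Delta+i0$. The pole term then contains complex masses and couplings.

### 3.4 Renormalization

It remains to show that taking finite parts in eq. (10) only redefines couplings allowed by the symmetries. Cut the energy of the photon-carrying line at $\Lambda_1$ and that of the other line at $\Lambda_2$. Let $\Lambda_1\to\infty$ first.

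The first integral in eq. (8) equals $L(x)+\Lambda_1-x\ln(2\Lambda_1/\mu)$. The last two terms are linear in $M_{\mathcal N}$, so the sum over $\mathcal N$ can be done by closure. It gives matrix elements of

$$X^{i\alpha}X^{j\bar\alpha}\qquad\text{and}\qquad X^{i\alpha}[\mathcal H,X^{j\bar\alpha}]+[X^{i\alpha},\mathcal H]X^{j\bar\alpha},$$

where $\mathcal H$ is the full Hamiltonian. These are local vertices with at most one meson. They are absorbed in $A_{\rm loc}$, $A_0$ and $Y$.

For the remaining integral use

$$L(x)=x\ln\frac{2x}{\mu}-\frac{m^2}{2x}\Big(\ln\frac{2x}{m}+\frac12\Big)+\mathcal O\Big(\frac{m^4\ln x}{x^3}\Big).\tag{13}$$

The factor $k_\beta^3\bar{\mathcal T}\mathcal T$ grows as $\omega$, and it has an expansion in $\Delta/\omega$ and $m_\beta^2/\omega^2$. The non-integrable terms in the M1 amplitude are thus of two types.

* Terms at most linear in $m_\alpha^2$ or $m_\beta^2$. After the flavor sums they are $SU(3)$ covariant and at most linear in the quark masses. They renormalize $A_{\rm loc}$.
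* Terms proportional to $q_\alpha m_\alpha^2\ln m_\alpha$, with coefficients independent of $m_\beta$. They renormalize $\kappa_\alpha$.

Each of these counterterms has a chirally invariant completion. At this order the completion adds only tadpoles. These either shift the physical masses or have the form $\sum_\alpha q_\alpha N_\alpha[t^\alpha,t^{\bar\alpha}]$, which is contained in $\kappa_\alpha$. Hence eq. (11) differs from the result in any other chirally symmetric scheme only by a redefinition of couplings. The same steps apply to eq. (12), whose large-$\omega$ behavior is given in section 4.2.

## 4. Results for $S^*\to T\gamma$ decays

### 4.1 The M1 amplitudes

Take $m_Q\to\infty$, with $M_F=0$ and $M_I=\Delta$ at lowest order. The channels $\Sigma,\Xi^+,\Xi^0$ have light flavors $(v,w)=(u,d),(u,s),(d,s)$. Their flavor states are $(|vw\rangle\mp|wv\rangle)/\sqrt2$ for $T$ and $S$ respectively. At one loop two flavor structures occur, for an intermediate sextet and an intermediate antitriplet:

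$$C[h]=\Big(2h_\pi+\frac{h_K}2,\ \frac{h_\pi}2+2h_K,\ \frac{h_K-h_\pi}2\Big),\qquad C'[h]=\Big(\frac{h_K}2,\ \frac{h_\pi}2,\ \frac{h_K-h_\pi}2\Big).$$

In terms of the quark charges $Q_v$ and masses $m_v$, eq. (11) becomes

$$\begin{aligned}
A_{M1}={}&c_0(Q_v-Q_w)+c_1(Q_vm_v-Q_wm_w)+c_2(Q_vm_w-Q_wm_v)\\
&+\kappa\,C[N]+\kappa'\,C'[N]+\mathcal D[A_0]+A_Y+A_{M1}^{\rm pole}+A_{M1}^{(2)} .
\end{aligned}\tag{14}$$

At lowest order the pole term is $ab\,C[\bar L(\Delta)]/4\pi^2f^2$. The loop term of ref. [4] is recovered, up to a local piece, if the average in eq. (4) is replaced by its value at $s=0$.

In $A^{(2)}_{M1}$ the lowest-order masses and couplings are sufficient. Let $M_1,M_2,M_3$ be the intermediate baryon masses, counted from the final state. There are three paths:

| path | $(M_1,M_2,M_3)$ | spin matrices | coupling $g_r$ |
|---|---|---|---|
| A | $(\Delta,\Delta,\Delta)$ | $KJJJ$ | $a^3b$ |
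| B | $(\Delta,\Delta,0)$ | $KJKK$ | $ab^3$ |
| C | $(\Delta,0,\Delta)$ | $KKKJ$ | $ab^3$ |

Multiplying out eq. (9) gives four orderings for each path:

| ordering | mesons | spin indices | weight $w_r$ |
|---|---|---|---|
| 1 | $\alpha\beta\bar\beta\bar\alpha$ | $illj$ | $+1/[(\omega+M_2-M_1)(\omega+M_2-M_3)]$ |
| 2 | $\alpha\beta\bar\alpha\bar\beta$ | $iljl$ | $-1/[(\omega+M_2-M_1)(\omega+M_3-M_I)]$ |
| 3 | $\beta\alpha\bar\beta\bar\alpha$ | $lilj$ | $-1/[(\omega+M_1-M_F)(\omega+M_2-M_3)]$ |
| 4 | $\beta\alpha\bar\alpha\bar\beta$ | $lijl$ | $+1/[(\omega+M_1-M_F)(\omega+M_3-M_I)]$ |

The two-loop amplitude is a sum over these twelve structures $r$:

$$\boxed{A_{M1}^{(2)}=\frac1{96\pi^4f^4}\sum_rg_r\sigma_r\sum_{\substack{\alpha=\pi,K\\ \beta=\pi,K,\eta}}C_r^{\alpha\beta}\ \mathrm{fp}\!\int_{m_\beta}^\infty\!d\omega\,k_\beta^3\,w_r\,\bar L_\alpha(\omega+M_2)}\tag{15}$$

**Spin factors.** Let $\Pi_r^{ij}$ be the product of the four spin matrices, summed over $l$. The factor $\sigma_r$ is defined by

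$$-i\epsilon_{ijk}\langle0|\Pi_r^{ij}|k'\rangle=\sigma_r\delta_{kk'}.$$

For the E2 amplitude one also inserts $J^n$ in the $\nu$-th intermediate state. The symmetric traceless part in $ij$ of the resulting $\langle0|\cdots|k\rangle$ is $\tau_r^\nu$ times that of $\delta_{in}\delta_{jk}$. The spin-one identities $J^iJ^j=\delta_{ij}-|j\rangle\langle i|$ and $J^lOJ^l=\mathrm{tr}\,O-O^T$ give table 1.

**Table 1.** Spin factors $\sigma_r;\ (\tau_r^1,\tau_r^2,\tau_r^3)$.

| ordering | A | B | C |
|---|---|---|---|
| 1 | 4; (2, 1, 2) | 0; (0, −2, 0) | 2; (1, 0, 1) |
| 2 | 2; (1, 2, 1) | −2; (−1, −1, 0) | −2; (−1, 0, 1) |
| 3 | −4; (1, −1, −2) | 0; (2, 2, 0) | 2; (−1, 0, 1) |
| 4 | −2; (−1, −2, −1) | 2; (0, 1, 0) | −2; (1, 0, 1) |

**Flavor factors.** To obtain $C_r^{\alpha\beta}$, replace each $J$ by $t_1+t_2$ and each $K$ by $t_1-t_2$. Take the matrix element between the flavor states, multiply by $q_\alpha$, and sum over the mesons of types $\alpha$ and $\beta$. For example, row A1 is the one-loop coefficient $C$ times the self-energy coefficients of the intermediate sextet. For $\beta=(\pi,K,\eta)$ these are $(2,1,\frac13)$ for $\Sigma_Q$ and $(\frac34,\frac52,\frac1{12})$ for $\Xi_Q'$.

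**Table 2.** Values of $24\,C_r^{\alpha\beta}$ for $\beta=(\pi,K,\eta)$. The $\alpha=\pi$ entries of $\Xi^+$ are minus those of $\Xi^0$.

| $r$ | $\Sigma$, $\alpha=\pi$ | $\Sigma$, $\alpha=K$ | $\Xi^0$, $\alpha=\pi$ | $\Xi^0$, $\alpha=K$ | $\Xi^+$, $\alpha=K$ |
|---|---|---|---|---|---|
| A1 | 96, 48, 16 | 9, 30, 1 | −9, −30, −1 | 24, 12, 4 | 48, 72, 40 |
| A2 | 48, 24, 16 | 12, 12, −2 | 3, −24, −1 | 12, 12, −2 | 24, 60, 4 |
| A3 | −96, −24, 0 | −18, −12, 0 | 3, 24, 3 | −12, −12, −6 | −24, −60, −36 |
| A4 | −48, −12, 0 | −24, −6, 0 | 3, 24, 3 | −3, −30, 3 | −6, −54, 0 |
| B1 | 0, 0, 0 | −9, 6, 3 | −9, 6, 3 | 0, 0, 0 | 0, 0, 0 |
| B2 | −48, −24, 0 | −6, −12, 0 | 3, 12, 3 | −12, 0, −6 | −24, −12, −36 |
| B3 | 0, 0, 0 | 18, 12, 0 | 3, −24, −9 | 18, 12, 0 | 0, 0, 0 |
| B4 | 48, 12, 0 | 12, 18, 0 | 3, −24, −9 | 27, −6, 9 | 18, 6, 36 |
| C1 | 48, 48, 0 | 9, 6, 9 | −9, −6, −9 | 12, 12, 0 | 24, 72, 0 |
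| C2 | −48, −24, 0 | −12, 0, −6 | 3, 12, 3 | −6, −12, 0 | −12, −60, 0 |
| C3 | 48, 24, 0 | 18, 0, 0 | 3, −12, −9 | 6, 12, 0 | 12, 60, 0 |
| C4 | −48, −12, 0 | −24, −6, 0 | 3, 24, 3 | −3, −30, 3 | −6, −54, 0 |

The tables pass several independent checks.

* In every row the six $\Xi^0$ entries add up to zero, and the $\Sigma$ and $\Xi^+$ entries have equal sums. This is required in the $SU(3)$ limit.
* Since $\vec J+\vec K=\vec\sigma_1$, the sum of the three paths must follow from Pauli algebra alone. That gives $\sigma=6,-2,-2,-2$ and $\tau=(3,-1,3),(-1,1,2),(2,1,-1),(0,-1,0)$, in agreement with table 1.
* For two flavors, spin and isospin obey the same algebra. Thus $C_r^{\pi\pi}(\Sigma)$ must equal $\sigma_r$, and it does.

### 4.2 The E2 amplitudes

The heavy quark kinetic energy conserves $\vec S_Q$, and its magnetic moment cannot change $s_l$. Neither produces E2 radiation at $\mathcal O(1/m_Q)$, so the static formula applies.

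The three multiplets have six reduced axial matrix elements, and spin symmetry leaves two. There are therefore four spin-violating couplings:

$$\delta X^{i\alpha}\supset\big[a_0(1-P_S)S_Q^i+a_1P_SS_Q^i+a_2\{J^i,\vec J\cdot\vec S_Q\}\big](t_1+t_2)^\alpha+b_1\{K^i,\vec J\cdot\vec S_Q\}(t_1-t_2)^\alpha .$$

The coupling $g'$ of refs. [4,5] corresponds to $b_1$. With $SU(3)$-symmetric baryon masses and couplings, the pole term is

$$A_{E2}^{\rm pole}=\frac1{16\pi^2f^2}\Big\{\tfrac23\,\delta\,ab\,C[\tilde L'(\Delta)]+(ab_1+ba_1+ba_2)\,C[\tilde L(\Delta)]+a_0b\,C'[\tilde L(0)]\Big\}.\tag{16}$$

The first term is Savage's [8]. For $\Delta\to0$ one has $\tilde L'=\pi/12m$, and this term reproduces the last one in eq. (46) of ref. [4]. The other two terms show that an E2 measurement does not determine $g'$ alone. Moreover, the relation found in refs. [4,5] is broken already at the order considered there:

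$$A^{\rm pole}_{E2}(\Sigma)-A^{\rm pole}_{E2}(\Xi^+)+3A^{\rm pole}_{E2}(\Xi^0)=\frac{a_0b}{8\pi^2f^2}\big[\tilde L_K(0)-\tilde L_\pi(0)\big].\tag{17}$$

$SU(3)$ breaking in the baryon masses adds to this difference. It is included by using the physical $M_n$ in eq. (10).

The two-loop term follows by inserting $\frac23\delta\,\vec S_Q\cdot\vec J$ in each intermediate state. Shifting $M_I$ gives a spin-symmetric term and hence no E2 amplitude. With $M_I$ and $M_F$ held fixed,

$$\boxed{A_{E2}^{(2)}=\frac{\delta}{288\pi^4f^4}\sum_rg_r\sum_{\alpha,\beta}C_r^{\alpha\beta}\sum_{\nu=1}^3\tau_r^\nu\frac{\partial}{\partial M_\nu}\ \mathrm{fp}\!\int_{m_\beta}^\infty\!d\omega\,k_\beta^3\,w_r\,\tilde L_\alpha(\omega+M_2)}\tag{18}$$

**Through order $\delta p/\Lambda_\chi^4$, the amplitudes $A_{E2}(\Xi^0)$ and $A_{E2}(\Sigma)-A_{E2}(\Xi^+)$ contain no local $S^*T\gamma$ coupling, and their two-loop integrals converge.**

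To prove this, note that an operator of rank two in the light spin cannot connect $s_l=1$ to $s_l=0$. A local E2 transition therefore needs $\vec S_Q$ and starts at order $\delta/\Lambda_\chi^3$. Its $SU(3)$-symmetric part is proportional to $Q_v-Q_w=(1,1,0)$, which cancels in both combinations. A quark mass insertion raises the order to $\delta p^2/\Lambda_\chi^5$.

The same higher order holds for the other vertices omitted from eq. (12). These are the E2 vertex with one meson, the spin-violating F-wave coupling, and the two-meson vertex with a time derivative. The last is the only one that gives an E2 tadpole, because of the factor $\tau$ in eq. (5). Vertices containing the undifferentiated field $B^k$ give pure M1 radiation.

Finally, by eq. (13), each integrand in eq. (18) behaves after differentiation as

$$\gamma_1\ln\frac{2\omega}{\mu}+\gamma_2+\frac\Delta\omega\Big(\gamma_3\ln\frac{2\omega}{\mu}+\gamma_4\Big)+\mathcal O\Big(\frac{\ln\omega}{\omega^2}\Big).$$

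The numbers $\gamma_i$ depend on $r$ but not on the meson masses. The non-integrable terms thus multiply $\sum_{\alpha\beta}C_r^{\alpha\beta}$, which vanishes row by row for both combinations. This completes the proof.

The two combinations are therefore fixed by the masses, the $\Xi_Q$–$\Xi_Q'$ mixing, the axial couplings, and the sextet quadrupole coupling $A_0^{ij}$. The last is the constant $c_S^{E2}$ of ref. [4], which governs $S^*\to S\gamma$. A numerical prediction still requires these inputs, and several of them have not been measured.

## 5. Results for $S\to T\gamma$

A transition between two spin-$\frac12$ states has no E2 amplitude for a real photon. In the heavy quark limit the M1 amplitude is the same $A_{M1}$ as in eq. (14), and $\Gamma=\frac43\alpha_{em}E_\gamma^3|A_{M1}|^2$.

The two-loop term takes a closed form for $\Delta\to0$. The weights become $w_r=(+,-,-,+)/\omega^2$, so that

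$$A_{M1}^{(2)}=\frac{ab}{96\pi^4f^4}\sum_{\alpha,\beta}\frac{a^2n_a^{\alpha\beta}+b^2n_b^{\alpha\beta}}{24}\,U(m_\alpha,m_\beta),\qquad U=\mathrm{fp}\!\int_{m_\beta}^\infty\!d\omega\,\frac{k_\beta^3}{\omega^2}L_\alpha(\omega).\tag{19}$$

Combining tables 1 and 2 gives table 3.

**Table 3.** Coefficients $(n_a,n_b)$ in eq. (19).

| $\alpha\beta$ | $\pi\pi$ | $\pi K$ | $\pi\eta$ | $K\pi$ | $KK$ | $K\eta$ |
|---|---|---|---|---|---|---|
| $\Sigma$ | (0, 0) | (72, 0) | (32, 0) | (−12, 18) | (60, 36) | (8, 6) |
| $\Xi^+$ | (36, 12) | (24, 36) | (−4, 12) | (60, 0) | (36, 0) | (8, 0) |
| $\Xi^0$ | (−36, −12) | (−24, −36) | (4, −12) | (30, 36) | (36, 24) | (−10, 0) |

The purely pionic entry of $\Sigma_Q\to\Lambda_Q\gamma$ vanishes for any $a$ and $b$. The reason is that the direct and crossed terms of $\bar{\mathcal T}$ cancel for pions on a $\Lambda_Q$ when $\Delta=0$.

To evaluate $U$, set $y_\alpha=\sqrt{m_\alpha^2+z^2}$ and use

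$$L_\alpha(\omega)=\omega\ln\frac{m_\alpha}\mu+\int_0^\infty\!\frac{\omega(\omega^2-m_\alpha^2)\,dz}{y_\alpha(\omega^2+z^2)},\qquad \mathrm{fp}\!\int\!\frac{k_\beta^3\,d\omega}{\omega(\omega^2+z^2)}=\frac\pi2\,\frac{m_\beta^3-y_\beta^3}{z^2},$$

together with $P_\beta(0)=\pi m_\beta^3/2$. Exchanging the two integrations changes only odd powers of the cutoff, which are dropped. Hence

$$U=\frac\pi2\Big\{m_\beta^3\ln\frac{m_\alpha}\mu+\mathrm{fp}\!\int_0^\infty\!dz\Big[\frac{m_\beta^3}{y_\alpha}+\frac{y_\alpha(y_\beta^3-m_\beta^3)}{z^2}\Big]\Big\}.$$

Let $m_>$ and $m_<$ be the larger and smaller of the two masses. Let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals with squared modulus $1-m_<^2/m_>^2$. Integration by parts reduces $U$ to $\int_0^\infty dz/(y_\alpha y_\beta)=\mathbf K/m_>$ and $\mathrm{fp}\!\int_0^\infty z^2dz/(y_\alpha y_\beta)=-m_>\mathbf E$. The result is

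$$U=\frac\pi6\Big\{m_\beta^2(5m_\alpha^2+3m_\beta^2)\frac{\mathbf K}{m_>}-(m_\alpha^2+7m_\beta^2)\,m_>\mathbf E+3m_\beta^3\Big(1+\ln\frac{m_\alpha}\mu\Big)\Big\}.\tag{20}$$

Three limits can also be obtained directly from the $\omega$ integral, and they agree with eq. (20):

$$U(m,m)=\frac{\pi m^3}2\Big(1+\ln\frac m\mu\Big),\qquad U(m,0)=-\frac{\pi m^3}6,\qquad U(0,m)=\frac{\pi m^3}2\Big(\ln\frac{4m}\mu-\frac43\Big).$$

To indicate the size of the new term, take $g_2=1.40$ and $g_3=0.99$ as in ref. [4], and $m_{\pi,K,\eta}=138,\,495,\,548$ MeV. For the U-spin forbidden channel at $\Delta=0$, the one-loop amplitude is $-0.40\ \mathrm{GeV}^{-1}$. Eqs. (19) and (20) give

$$A^{(2)}_{M1}(\Xi^0)\simeq+0.05\ \mathrm{GeV}^{-1}\quad(\mu=0.5\ \mathrm{GeV}),\qquad A^{(2)}_{M1}(\Xi^0)\simeq+0.10\ \mathrm{GeV}^{-1}\quad(\mu=1\ \mathrm{GeV}).$$

In this limit the two-loop term opposes the one-loop one and reaches a quarter of its size. It is not separately observable, since its scale dependence cancels against the other terms of eq. (14).
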